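\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\mathrm d}
\newcommand{\im}{\mathrm i}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\renewcommand{\L}{\mathcal L}
\newcommand{\id}{\operatorname{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{coroll}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[defin]{Remark}

\title[The fractional stochastic Cauchy problem]
{The Cauchy problem driven by a cylindrical\\ fractional Brownian motion:
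a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Issoglio and Riedle showed that a linear evolution equation in a Banach space,
perturbed by a cylindrical fractional Brownian motion, has a weak solution
exactly when the semigroup is stochastically integrable against the noise. We
give a short proof which treats all Hurst parameters at once and uses no
fractional calculus. Existence is obtained by applying a family of time
reversals to a single Gaussian random variable. Necessity and uniqueness are
obtained by testing the equation with the resolvent. The argument also shows
that the standing hypothesis of the theorem is necessary for solvability.
\end{abstract}

\maketitle

\section{Introduction}

Linear equations with additive noise are the starting point of the semigroup
approach to stochastic partial differential equations; see Da Prato and
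Zabczyk \cite{DZ}. If the noise is cylindrical, the first question is whether
the semigroup smooths it enough to produce a process in the state space. For
Wiener noise in Banach spaces this question was answered by Brze\'zniak and van
Neerven \cite{BN} and by van Neerven and Weis \cite{NW}.

Issoglio and Riedle \cite{IR} extended the answer to fractional noise. They
consider the equation
\[
  \ud Y(t)=AY(t)\,\ud t+C\,\ud B(t),
\]
in which $A$ generates a strongly continuous semigroup $S$ on a separable
Banach space, $C$ is bounded and $B$ is a cylindrical fractional Brownian
motion (fBm). Their main result \cite[Th.~6.3]{IR} assumes that the scalar
Wiener integrals of $S(\cdot)C$ exist. It states that there is a weak solution
if and only if $S(\cdot)C$ is stochastically integrable, and that the solution
is then given by variation of constants. Our aim is a short, self-contained
proof of this result, which is Theorem \ref{th.main} below.

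The proof in \cite{IR} separates the Hurst parameters $H<1/2$ and $H>1/2$. It
identifies the integrands with a fractional Sobolev space, and draws on a
weighted Hardy--Littlewood inequality and on multiplier theorems from
\cite{SKM}. Existence then follows by domination of Gaussian measures and a
stochastic Fubini theorem. The converse uses It\^o's formula for fBm, the sun
dual of the semigroup as in \cite{NW}, and an approximation by convex
combinations in a reproducing kernel Hilbert space.

Our proof rests on three observations. First, the Wiener integral is a closed
operator on $L^1$, and this one fact justifies every interchange of the Wiener
integral with a limit or another integral. Secondly, reversing time on $[0,t]$
is a bounded operator $P_t$ on the Gaussian space of the noise, by Cauchy's
integral theorem. The solution starting from zero is $P_t$ applied to the
random variable $\int_0^TS(s)C\,\ud B(s)$. Thirdly, if the difference of two
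solutions is tested with $(n-A^*)^{-1}v^*$, one obtains a scalar differential
equation whose solution is unbounded in $n$ unless it vanishes. This yields
necessity and uniqueness together. The deepest results we use without proof are
Fernique's theorem and the convergence theorem for vector valued martingales.

Each of these observations has a classical source. The interchange of a closed
operator with an integral is Hille's theorem, and the spectral form of the
Wiener isometry can be found in Pipiras and Taqqu \cite{PT}. The boundedness of
the restriction to $[0,t]$ is known. Norros and Saksman \cite[Le.~1]{NS} derive
it from the theory of Muckenhoupt weights, whereas we use the idea of Helson
and Szeg\H{o} \cite{HS} of comparing the weight with an analytic function.
Lemma \ref{le.gauss} is a form of the ideal property of $\gamma$-radonifying
operators \cite[Ch.~9]{HNVW}. The resolvent argument is adapted from Lyubich's
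uniqueness theorem for deterministic equations, see \cite{Ly} and
\cite[Sec.~4.1]{Pa}. Solving the equation first in the cylindrical sense
follows Applebaum and Riedle \cite{AR} and \cite{IR}. Our contribution is the
way these tools are combined, together with Corollary \ref{co.main}.

Among related works, Brze\'zniak, van Neerven and Salopek \cite{BNS} treat
Liouville fBm by fractional calculus. \v{C}oupek, Maslowski and Ondrej\'at
\cite{CMO} use homogeneous Sobolev spaces to characterise existence and
measurability of the stochastic convolution, for a larger class of noises and
under assumptions on the Banach space. Kumar and Riedle \cite{KR} study the same
notion of solution for cylindrical L\'evy noise in Hilbert spaces, by means of a
new stochastic Fubini theorem.

Section \ref{sc.prelim} fixes the notation. Section \ref{sc.wiener} introduces
the Wiener integral and the time reversals, and Section \ref{sc.int} extends the
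latter to Banach space valued random variables. The theorem is stated and proved
in Section \ref{sc.cauchy}, and Section \ref{sc.heat} applies it to the heat
equation.

\section{Preliminaries}\label{sc.prelim}

We fix real separable Banach spaces $U$ and $V$, a time $T>0$, a Hurst parameter
$H\in(0,1)$ and a probability space $(\Omega,\mathcal A,P)$. The value $H=1/2$
is allowed. Stochastic processes are understood to be jointly measurable in
$(t,\omega)$. This usual convention is implicit in \cite{IR} and is contained in
\cite[Def.~4.2]{KR}. If $t\mapsto\xi_t$ is continuous from $[0,T]$ to
$L^2_P(\Omega;V)$, then it has a jointly measurable version, namely the limit of
a rapidly converging sequence of step approximations. We always choose such a
version. By Fubini's theorem its paths are a.s.\ square integrable, and its
pathwise integrals agree with the Riemann integrals in $L^2_P(\Omega;V)$.

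The integral in \cite{IR} is defined in terms of a representation of the
cylindrical fBm $B$ in $U$ of the form
\begin{equation}\label{eq.B}
  B(t)u^*=W(t)j^*u^*,\qquad W(t)x:=\sum_k[x,e_k]\,b_k(t).
\end{equation}
Here $X$ is a separable Hilbert space with inner product $[\cdot,\cdot]$ and
orthonormal basis $(e_k)$, the operator $j$ is in $\L(X,U)$, and the $b_k$ are
independent real standard fBms. Thus
\[
  E\big[(W(s)x)(W(t)y)\big]
  =\tfrac12\big(s^{2H}+t^{2H}-\abs{s-t}^{2H}\big)[x,y].
\]
Every cylindrical fBm has this form: factorise the covariance operator of
$B(1)$ as $jj^*$ through its reproducing kernel Hilbert space $X$, extend
$j^*u^*\mapsto B(t)u^*$ by continuity to a map $W(t)$ on $X$, and put
$b_k(t)=W(t)e_k$.

Let $G$ be the closed linear span in $L^2_P(\Omega;\R)$ of all $W(t)x$ with
$t\le T$ and $x\in X$. It is a separable Hilbert space of centred Gaussian
random variables. A sequence in $G$ which converges in probability also
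converges in $G$, because centred Gaussian variables can tend to zero in
probability only if their variances do.

\section{Wiener integrals and time reversal}\label{sc.wiener}

We write $L^p$ for $L^p([0,T];X)$, extend its elements by zero to $\R$, and put
$\hat f(\theta)=\int e^{\im\theta s}f(s)\,\ud s$. On the complexification of $X$
the symbol $[\cdot,\cdot]$ denotes the Hermitian inner product.

The Wiener integral of step functions is the linear map $J$ given by
$J(\1_{[0,t]}x)=W(t)x$. By scaling, there is a constant $c_H>0$ such that
\[
  c_H\int_\R(1-\cos t\theta)\abs\theta^{-1-2H}\,\ud\theta=\tfrac12\abs t^{2H}
  \qquad\text{for all }t\in\R.
\]
The product $(e^{\im s\theta}-1)(e^{-\im t\theta}-1)$ has an odd imaginary part,
and its real part is $(1-\cos s\theta)+(1-\cos t\theta)-(1-\cos(s-t)\theta)$.
By bilinearity, every step function therefore satisfies
\begin{equation}\label{eq.iso}
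  \norm f_\M^2:=E\abs{Jf}^2
  =c_H\int_\R\norm{\hat f(\theta)}^2\abs\theta^{1-2H}\,\ud\theta.
\end{equation}
If step functions $f_n$ converge to $f$ in $L^1$ and $Jf_n\to\eta$ in $G$, then
$\hat f_n$ converges to $\hat f$ uniformly and is a Cauchy sequence in the
weighted norm of \eqref{eq.iso}. Hence \eqref{eq.iso} holds with $\eta$ in place
of $Jf$. In particular, $f=0$ implies $\eta=0$, so that $J$ is closable. From
now on $J$ denotes the closure. It is a \emph{closed operator}
\[
  J:\D(J)\subseteq L^1\to G,
\]
and it satisfies \eqref{eq.iso} on $\D(J)$.

\begin{remark}\label{re.same}
This is the integral of \cite{IR}. The space $\widehat\M$ of integrands used
there is the completion of the step functions under $\norm\cdot_\M$ if $H<1/2$,
and a subspace of it containing all bounded measurable functions if $H>1/2$.
Split the integral in \eqref{eq.iso} at $\abs\theta=1/T$, and use Plancherel's
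theorem and $\norm{\hat f}_\infty^2\le T\norm f_{L^2}^2$. This gives
$\norm f_{L^2}\le c\norm f_\M$ in the first case, whence $\widehat\M=\D(J)$, and
$\norm f_\M\le c\norm f_{L^2}$ in the second, whence $L^2\subseteq\D(J)$. So a
bounded measurable function $f$ is in $\widehat\M$ if and only if it is in
$\D(J)$. In that case $Jf=\sum_k\int_0^T[f(s),e_k]\,\ud b_k(s)$, since both
sides are isometric and agree on step functions.
\end{remark}

For $t\in[0,T]$ define the time reversal $\rho_tf:=\1_{[0,t]}f(t-\cdot)$. It is
a contraction on $L^1$, and $t\mapsto\rho_tf$ is continuous in $L^1$ by the
continuity of translations.

\begin{prop}\label{pr.reverse}
There is a strongly continuous family $(P_t:\,t\in[0,T])$ of operators on $G$
with $\norm{P_t}\le1/\sin(\pi H)$ such that
\[
  \rho_tf\in\D(J)\quad\text{and}\quad J\rho_tf=P_tJf
  \qquad\text{for all }f\in\D(J).
\]
\end{prop}

\begin{proof}
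Let $f$ be a step function, and put $g=\1_{[0,t]}f$ and $h=f-g$. The entire
function
\[
  F(z)=\int_0^t\int_t^Te^{\im z(s-r)}[h(s),g(r)]\,\ud s\,\ud r
\]
equals $[\hat h,\hat g]$ on $\R$. It is $z^{-2}$ times a finite linear
combination of functions $e^{\im az}$ with $a\ge0$, so it is $O(\abs z^{-2})$ in
the closed upper half-plane. Let $w(z)=(-\im z)^{1-2H}$, with the principal
branch, and integrate $Fw$ around the upper half of the annulus
$\varepsilon\le\abs z\le R$. The two arcs contribute $O(\varepsilon^{2-2H})$ and
$O(R^{-2H})$. Hence Cauchy's theorem gives $\int_\R[\hat h,\hat g]\,w=0$.

For real $\theta$ we have $\abs{w(\theta)}=\abs\theta^{1-2H}$ and
$\Re w(\theta)=\sin(\pi H)\abs\theta^{1-2H}$. Thus \eqref{eq.iso} and the
Cauchy--Schwarz inequality yield
\[
  \sin(\pi H)\norm g_\M^2
  =c_H\Re\int_\R[\hat g,\hat g]\,w
  =c_H\Re\int_\R[\hat f,\hat g]\,w
  \le\norm f_\M\norm g_\M.
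\]
Since $\widehat{\rho_tf}(\theta)=e^{\im t\theta}\hat g(-\theta)$, we have
$\norm{\rho_tf}_\M=\norm g_\M$. Therefore $Jf\mapsto J\rho_tf$ extends to an
operator $P_t$ on $G$ with the stated bound. The identity $J\rho_t=P_tJ$ passes
to $\D(J)$ because $J$ is closed and $\rho_t$ is bounded on $L^1$. Finally,
$P_tW(s)x=W(t)x-W((t-s)^+)x$ is continuous in $t$, and strong continuity follows
from the uniform bound.
\end{proof}

\section{Integration}\label{sc.int}

Only bounded functions $\Psi:[0,T]\to\L(U,V)$ are integrated below. By Remark
\ref{re.same}, the definitions of \cite[Sec.~5]{IR} read as follows for them.

\begin{defin}
We write $\Psi\in\I$ if $j^*\Psi^*(\cdot)v^*\in\D(J)$ for all $v^*\in V^*$. Such
a function is \emph{stochastically integrable} if some $V$-valued random
variable $\xi$ satisfies
\[
  \scapro\xi{v^*}=J\big(j^*\Psi^*(\cdot)v^*\big)
  \qquad\text{for all }v^*\in V^*.
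\]
In this case $\xi$ is denoted by $\int_0^T\Psi(s)\,\ud B(s)$. The integral over
$[0,t]$ is the integral of $\1_{[0,t]}\Psi$.
\end{defin}

The time reversals also act on such random variables.

\begin{lemma}\label{le.gauss}
Let $\xi$ be a $V$-valued random variable with $\scapro\xi{v^*}\in G$ for all
$v^*\in V^*$. Then there is a continuous map $t\mapsto\xi_t$ from $[0,T]$ to
$L^2_P(\Omega;V)$ with $\scapro{\xi_t}{v^*}=P_t\scapro\xi{v^*}$ for all $t$ and
$v^*$.
\end{lemma}

\begin{proof}
By Fernique's theorem $\xi$ is in $L^2_P(\Omega;V)$. Let $(\gamma_k)$ be an
orthonormal basis of $G$ and put $v_k=E[\gamma_k\xi]$. Testing with functionals
shows that $\sum_{k\le n}\gamma_kv_k=E[\xi\,|\,\gamma_1,\dots,\gamma_n]$. This
martingale converges in $L^2_P(\Omega;V)$, and the same test shows that its
limit is $\xi$.

Let $c=1/\sin(\pi H)$ and $m\le n$. The covariance matrix of the Gaussian vector
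$(P_t\gamma_k)_{k=m}^n$ is at most $c^2\id$. Adding a suitable independent
centred Gaussian vector therefore gives the law of $(c\gamma_k)_{k=m}^n$, and
Jensen's inequality implies
\[
  E\Big\lVert\sum_{k=m}^n(P_t\gamma_k)v_k\Big\rVert^2
  \le c^2\,E\Big\lVert\sum_{k=m}^n\gamma_kv_k\Big\rVert^2.
\]
So $\xi_t:=\sum_k(P_t\gamma_k)v_k$ converges in $L^2_P(\Omega;V)$ uniformly in
$t$. Its terms are continuous in $t$, and
$\scapro{\xi_t}{v^*}=P_t\sum_k\gamma_k\scapro{v_k}{v^*}=P_t\scapro\xi{v^*}$.
\end{proof}

\section{The Cauchy problem}\label{sc.cauchy}

Let $A$ be the generator of a strongly continuous semigroup $(S(t),t\ge0)$ on
$V$, let $C\in\L(U,V)$ and let $y_0\in V$. We study the equation
\begin{equation}\label{eq.cp}
  \ud Y(t)=AY(t)\,\ud t+C\,\ud B(t),\quad t\in(0,T],\qquad Y(0)=y_0,
\end{equation}
with the notion of solution of \cite{IR}.

\begin{defin}
A process $(Y(t):\,t\in[0,T])$ in $V$ is \emph{weakly Bochner regular} if every
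sequence of continuous functions $H_n:[0,T]\to V^*$ which tends to zero
uniformly has a subsequence along which
$\int_0^T\abs{\scapro{Y(t)}{H_n(t)}}^2\,\ud t\to0$ a.s. Such a process is a
\emph{weak solution} of \eqref{eq.cp} if, for each $v^*\in\D(A^*)$ and
$t\in[0,T]$,
\begin{equation}\label{eq.weak}
  \scapro{Y(t)}{v^*}=\scapro{y_0}{v^*}
  +\int_0^t\scapro{Y(s)}{A^*v^*}\,\ud s+B(t)C^*v^*\qquad\text{a.s.}
\end{equation}
\end{defin}

A process with a.s.\ square integrable paths is weakly Bochner regular.
Conversely, the choice $H_n=v^*/n$ shows that for a weakly Bochner regular
process each $\scapro{Y(\cdot)}{v^*}$ has a.s.\ integrable paths. This is the
only consequence of regularity that we use.

\begin{theo}[Issoglio and Riedle]\label{th.main}
If $S(\cdot)C\in\I$, then the following statements are equivalent:
\begin{itemize}
\item[(a)] equation \eqref{eq.cp} has a weak solution;
\item[(b)] $S(\cdot)C$ is stochastically integrable.
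\end{itemize}
When they hold, every weak solution satisfies, for each $t\in[0,T]$,
\begin{equation}\label{eq.voc}
  Y(t)=S(t)y_0+\int_0^tS(t-s)C\,\ud B(s)\qquad\text{a.s.}
\end{equation}
\end{theo}

Define $L:V^*\to L^2$ by $Lv^*=j^*C^*S^*(\cdot)v^*$. It is the adjoint of the
bounded operator $f\mapsto\int_0^TS(s)Cjf(s)\,\ud s$ from $L^2$ to $V$, and so
it is bounded and weak$^*$-to-weak continuous. From
$\int_0^r\scapro{S(s)v}{A^*v^*}\,\ud s=\scapro{S(r)v-v}{v^*}$ we obtain
\begin{equation}\label{eq.L}
  (Lv^*)(r)=j^*C^*v^*+\int_0^r(LA^*v^*)(s)\,\ud s
  \qquad\text{for all }v^*\in\D(A^*).
\end{equation}
The hypothesis $S(\cdot)C\in\I$ says that $L$ maps into $\D(J)$. Under this
hypothesis $JL:V^*\to G$ is closed and everywhere defined, hence bounded. By
Proposition \ref{pr.reverse} the function $\1_{[0,t]}S(t-\cdot)C$ is in $\I$,
and its scalar integrals are given by the bounded operator
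\[
  Z_t:=J\rho_tL=P_tJL:V^*\to G.
\]
These operators solve \eqref{eq.weak} in the cylindrical sense.

\begin{lemma}\label{le.cyl}
If $S(\cdot)C\in\I$, then for all $v^*\in\D(A^*)$ and $t\in[0,T]$
\[
  Z_tv^*=\int_0^tZ_sA^*v^*\,\ud s+B(t)C^*v^*.
\]
\end{lemma}

\begin{proof}
The curve $s\mapsto(\rho_sLA^*v^*,Z_sA^*v^*)$ is continuous and lies in the
graph of $J$. The graph is a closed subspace of $L^1\times G$, so it contains
the integral of the curve over $[0,t]$. By \eqref{eq.L}, the first component of
this integral is
\[
  r\mapsto\1_{[0,t]}(r)\int_r^t(LA^*v^*)(s-r)\,\ud s
  =\big(\rho_tLv^*-\1_{[0,t]}j^*C^*v^*\big)(r),
\]
and $J$ maps this function to $Z_tv^*-B(t)C^*v^*$.
\end{proof}

We also need a classical fact on moments, see Mikusi\'nski \cite{Mi} and
\cite[Sec.~4.1]{Pa}. The proof goes back to Phragm\'en.

\begin{lemma}\label{le.moments}
If $g\in L^1([0,t];\R)$ and the sequence $m_n=\int_0^te^{n(t-s)}g(s)\,\ud s$ is
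bounded, then $g=0$ almost everywhere.
\end{lemma}

\begin{proof}
For $0<r<t$ the exponential series gives
\[
  \int_0^t\big(1-\exp(-e^{n(r-s)})\big)g(s)\,\ud s
  =-\sum_{k=1}^\infty\frac{(-1)^k}{k!}\,e^{-kn(t-r)}\,m_{kn}.
\]
As $n\to\infty$, dominated convergence shows that the left side tends to
$\int_0^rg(s)\,\ud s$ and the right side tends to zero. Since $r$ is arbitrary,
the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
The continuous function $S(\cdot)y_0$ satisfies \eqref{eq.weak} with $C=0$. By
subtracting it we may assume that $y_0=0$.

(b) $\Rightarrow$ (a). Apply Lemma \ref{le.gauss} to
$\xi=\int_0^TS(s)C\,\ud B(s)$ and put $Y(t)=\xi_t$. Then
$\scapro{Y(t)}{v^*}=P_tJLv^*=Z_tv^*$, so $Y$ satisfies \eqref{eq.weak} by Lemma
\ref{le.cyl}. Being continuous in mean square, $Y$ has a.s.\ square integrable
paths. Hence it is a weak solution.

(a) $\Rightarrow$ (b). Let $Y$ be any weak solution, and fix $t\in[0,T]$ and
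$v^*\in V^*$. We claim that
\begin{equation}\label{eq.claim}
  \scapro{Y(t)}{v^*}=Z_tv^*\qquad\text{a.s.}
\end{equation}
For large $n$ let $w_n=(n-A^*)^{-1}v^*$. Then $A^*w_n=nw_n-v^*$ and
$\norm{w_n}=O(1/n)$. Moreover $nw_n\to v^*$ weakly$^*$, because
$n(n-A)^{-1}\to\id$ strongly. The processes
\[
  g(s)=\scapro{Y(s)}{v^*}-Z_sv^*,\qquad d_n(s)=\scapro{Y(s)}{w_n}-Z_sw_n
\]
have a.s.\ integrable paths. By \eqref{eq.weak} and Lemma \ref{le.cyl}, we have
for each $r\in[0,T]$
\[
  d_n(r)=\int_0^r\big(nd_n(s)-g(s)\big)\,\ud s\qquad\text{a.s.}
\]
The right side is an absolutely continuous version of $d_n$. By Fubini's theorem
its paths a.s.\ solve $y'=ny-g$ with $y(0)=0$, and therefore
\begin{equation}\label{eq.ode}
  d_n(t)=-\int_0^te^{n(t-s)}g(s)\,\ud s\qquad\text{a.s.}
\end{equation}
Now $d_n(t)\to0$ a.s., since $\norm{w_n}\to0$ and
$\sum_nE\abs{Z_tw_n}^2<\infty$. Lemma \ref{le.moments}, applied to each path,
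shows that a.s.\ $g=0$ almost everywhere on $[0,t]$. So \eqref{eq.ode} gives
$d_n(t)=0$, that is
\begin{equation}\label{eq.limit}
  \scapro{Y(t)}{nw_n}=J\rho_tL(nw_n)\qquad\text{a.s.}
\end{equation}
The left side converges to $\scapro{Y(t)}{v^*}$ pointwise on $\Omega$, and hence
in $G$. On the right, $\rho_tL(nw_n)\to\rho_tLv^*$ weakly in $L^1$. The graph of
$J$ is a closed subspace and so is weakly closed, which proves \eqref{eq.claim}.

As $t$ and $v^*$ were arbitrary, \eqref{eq.claim} says that
$\1_{[0,t]}S(t-\cdot)C$ is stochastically integrable with integral $Y(t)$. This
is \eqref{eq.voc}. Finally, apply Lemma \ref{le.gauss} to $\xi=Y(T)$. Since
$\rho_T^2=\id$, we obtain $\scapro{\xi_T}{v^*}=P_TJ\rho_TLv^*=JLv^*$ for all
$v^*\in V^*$, which is (b).
\end{proof}

The hypothesis $S(\cdot)C\in\I$ holds automatically for $H\ge1/2$. For $H<1/2$
it need not be assumed in advance either.

\begin{coroll}\label{co.main}
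Equation \eqref{eq.cp} has a weak solution if and only if $S(\cdot)C$ belongs to
$\I$ and is stochastically integrable.
\end{coroll}

\begin{proof}
Let $Y$ be a weak solution, and assume again that $y_0=0$. We have to show that
$L$ maps into $\D(J)$. For $w\in\D(A^*)$, equation \eqref{eq.L} reads
\[
  Lw=\1_{[0,T]}j^*C^*w+\int_0^T\1_{[s,T]}\,(LA^*w)(s)\,\ud s.
\]
The map $(s,x)\mapsto(\1_{[s,T]}x,\,W(T)x-W(s)x)$ into the graph of $J$ is
continuous, and $LA^*w$ is bounded and measurable. The integral is therefore the
first component of a Bochner integral in this graph, and $Lw\in\D(J)$.

Put $R_n=n(n-A)^{-1}$. The process $R_nY$ is a weak solution of \eqref{eq.cp}
with $C$ replaced by $R_nC$. This replaces $L$ by $LR_n^*$, which maps into
$\D(J)$ by the previous paragraph. Theorem \ref{th.main} for $R_nY$ gives
\eqref{eq.limit} at $t=T$. The same passage to the limit as there shows that
$\rho_TLv^*\in\D(J)$ for every $v^*\in V^*$, and then
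$Lv^*=\rho_T\rho_TLv^*\in\D(J)$.
\end{proof}

\section{Example: the stochastic heat equation}\label{sc.heat}

Let $U=V=X$ and $C=\id$. Suppose that $Ae_k=-\lambda_ke_k$ with
$\lambda:=\inf_k\lambda_k>0$, and that $je_k=q_ke_k$ for a bounded sequence
$(q_k)$. The Dirichlet Laplacian on a bounded domain is of this form.
Sufficiency in the next result is \cite[Th.~7.1]{IR}, and necessary and
sufficient conditions of this kind go back to Tindel, Tudor and Viens
\cite{TTV}. Formula \eqref{eq.iso} gives both directions at once.

\begin{prop}
In this setting, \eqref{eq.cp} has a weak solution if and only if
$\sum_kq_k^2\lambda_k^{-2H}<\infty$.
\end{prop}

\begin{proof}
The functions $\varphi_k(s)=e^{-\lambda_ks}e_k$ are smooth on $[0,T]$, so they
lie in $\D(J)$ as in the proof of Corollary \ref{co.main}. The random variables
$\eta_k=J\varphi_k$ are orthogonal, and
\[
  \norm{\hat\varphi_k(\theta)}^2
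  =\frac{\abs{1-e^{(\im\theta-\lambda_k)T}}^2}{\lambda_k^2+\theta^2}.
\]
The numerator lies between $(1-e^{-\lambda T})^2$ and $4$. Substituting
$\theta=\lambda_ku$ in \eqref{eq.iso} shows that $E\eta_k^2$ is comparable to
$\lambda_k^{-2H}$, uniformly in $k$. Since $J$ is closed, it follows for each
$v\in V$ that $Lv=\sum_kq_k[v,e_k]\varphi_k$ is in $\D(J)$ and that
$JLv=\sum_kq_k[v,e_k]\eta_k$.

If the series in the statement converges, then $\sum_kq_k\eta_ke_k$ converges in
$L^2_P(\Omega;V)$ and is the stochastic integral of $S(\cdot)$. Conversely, if
this integral $\xi$ exists, then $\sum_kq_k^2E\eta_k^2=E\norm\xi^2<\infty$ by
Fernique's theorem. Theorem \ref{th.main} completes the proof.
\end{proof}

\end{document}
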